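\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\normal}{\trianglelefteq}

\title[The exponent of a vertex stabilizer]{The exponent of a vertex
stabilizer in a graph of bounded valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a connected graph of valency $d$ on $n$ vertices, and let
$X$ be a vertex-transitive group of automorphisms of $\Gamma$. Spiga asked
whether the exponent of a vertex stabilizer $X_v$ is bounded by a function
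of $d$. We prove that it is when $X$ is solvable, and when the Sylow
subgroups of $X_v$ have bounded nilpotency class. For arbitrary $X$ we
prove that the exponent is at most $(\log n)^{c\log\log n}$, where $c$
depends only on $d$; we do not obtain a constant bound in this generality.
The main step produces a large abelian normal subgroup of exponent at most
$d^{8d}$ in each Sylow subgroup of $X_v$. We deduce results on the cycles
of automorphisms and on bi-Cayley and semisymmetric graphs.
\end{abstract}

\maketitle

\parskip 5pt

\section{Introduction}\label{sec:introduction}

All groups and graphs below are finite, and graphs have no loops, multiple
edges or directions. We write $\exp(G)$ for the exponent of a group $G$
and $o(g)$ for the order of an element $g$. Logarithms are natural unless
a base is shown. If $X$ is a group of automorphisms of a graph $\Gamma$,
then $X_v$ denotes the stabilizer of the vertex $v$, and $\Gamma(v)$ the
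set of neighbours of $v$.

Suppose that $\Gamma$ is connected and that $X$ is vertex-transitive.
Tutte \cite{Tutte} proved that $|X_v|\leqslant48$ if $\Gamma$ is cubic
and $X$ is arc-transitive. The work of Weiss \cite{Weiss} and Trofimov
\cite{Trofimov} bounds $|X_v|$ for arc-transitive groups in every prime
valency. Praeger, Spiga and Verret \cite{PSV} studied the order of $X_v$
by means of normal quotients, and Praeger, Pyber, Spiga and Szab\'o
\cite{PPSS} bounded it for locally primitive groups whose composition
factors have bounded rank. Some hypothesis is needed in all these
results. For $m\geqslant5$, the lexicographic product of an $m$-cycle
with two isolated vertices has valency $4$ and vertex stabilizers of
order $2^m$.

In that example the stabilizers have exponent $4$. Indeed, no family of
connected vertex-transitive graphs of fixed valency is known in which the
stabilizers contain elements of unbounded order. This led Spiga to ask
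whether, for each $d$, there is a constant that bounds the order of every
automorphism fixing a vertex of a connected vertex-transitive graph of
valency $d$. The question is recorded by Poto\v{c}nik, Toledo and Verret
\cite[Section~1]{PTV}. Since no prime greater than $d$ divides $|X_v|$,
it is equivalent to ask for a bound on $\exp(X_v)$.

Using the amalgams of Djokovi\'c \cite{Djokovic}, Poto\v{c}nik, Toledo
and Verret answered the question for $d=3$, where the orders are at most
$6$ \cite[Theorem~1.5]{PTV}. Barbieri and Spiga \cite{BS} considered the
exponent of the whole group $X$, and showed that together with $d$ it
bounds the number $n$ of vertices. For general $d$, each prime power
dividing $\exp(X_v)$ is at most $n$, so $\exp(X_v)\leqslant n^d$. We know
of no general bound in the literature that grows more slowly than a power
of $n$. We prove the following theorem.

\begin{theorem}\label{thm:main}
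For every $d\geqslant2$ there is a constant $c=c(d)$ with the following
property. Let $\Gamma$ be a connected graph of valency at most $d$ with
$n\geqslant3$ vertices, let $X\leqslant\Aut(\Gamma)$ be
vertex-transitive, and let $v$ be a vertex.
\begin{enumerate}[\rm (1)]
\item We have $\exp(X_v)\leqslant(\log n)^{c\log\log n}$.
\item If $X$ is solvable, then $\exp(X_v)\leqslant c$.
\item If every Sylow subgroup of $X_v$ has nilpotency class at most $s$,
then $\exp(X_v)\leqslant c^s$.
\end{enumerate}
\end{theorem}

Parts (2) and (3) answer Spiga's question, in every valency, for the
groups they cover. Part (1) has no hypothesis on the group or on its
local action, but its bound still depends on $n$. Thus the theorem falls
short of a complete answer. Only part (1) uses the classification of
finite simple groups. Parts (1) and (3) rest on the next result.

\begin{theorem}\label{thm:local}
Let $\Gamma$ be a connected graph of valency at most $d$, where
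$d\geqslant2$, let $X\leqslant\Aut(\Gamma)$ be vertex-transitive, and let
$Y\normal X$. Then every Sylow subgroup $S$ of $Y_v$ has an abelian
normal subgroup $M$ such that $\exp(M)\leqslant d^{8d}$ and
\[
|A:A\cap M|\leqslant|S:C_S(A)|^2\qquad\text{for every }A\leqslant S.
\]
\end{theorem}

Our method has a parallel in the recent paper of Lu and Wang \cite{LW} on
bi-Cayley graphs of prime valency over simple groups. They carry a Sylow
subgroup of a stabilizer from vertex to vertex until connectedness forces
it to be trivial, and so control the part of $|X_v|$ that involves primes
at least as large as the valency. They then compare a minimal normal
subgroup with this information, and consult the simple groups only at the
end. We are concerned with the smaller primes. Here a Sylow
subgroup does change along an edge, by a bounded index, and the task is
to find inside it a subgroup that does not change.

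To find one we use the measure $|H|^\alpha|C_S(H)|$ of Chermak and
Delgado \cite{CD}. Its maximizer depends monotonically on the
constraints, as is usual for supermodular functions \cite{Topkis}. We
combine this with an integration over $\alpha$, which shows that for a
suitable $\alpha$ the maximizer also changes by a bounded index along
each edge. The maximizer is abelian, and one of the subgroups that define
its Ulm invariants then passes along every edge unchanged.

Section~\ref{sec:quotients} treats normal quotients and minimal normal
subgroups. Section~\ref{sec:sylow} contains the lemmas on Sylow subgroups
and the proof of Theorem~\ref{thm:local}, and Theorem~\ref{thm:main} is
proved in Section~\ref{sec:proof}. In Section~\ref{sec:consequences} we
apply it to the cycles of an automorphism and to groups with several
orbits. Section~\ref{sec:examples} gives examples that show its limits.

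\vskip 20pt

\section{Normal quotients of vertex-transitive graphs}\label{sec:quotients}

Fix $d\geqslant2$, and let $\pi$ be the set of primes not exceeding $d$.
The constants $c_1,c_2,\ldots$ depend only on $d$. We call $(\Gamma,X)$ a
\emph{pair} if $\Gamma$ is a connected graph of valency at most $d$ and
$X\leqslant\Aut(\Gamma)$ is vertex-transitive. Part (1) of the first
lemma is well known; compare \cite[Lemma~2.1]{LW}.

\begin{lemma}\label{lem:sylow}
Let $(\Gamma,X)$ be a pair, let $v$ be a vertex, and let $Y\normal X$.
\begin{enumerate}[\rm (1)]
\item $X_v$ is a $\pi$-group.
\item If $S$ is a Sylow subgroup of $Y_v$, then there are
$g_1,\ldots,g_m\in X$, with $m\leqslant d$, such that
$|S:S\cap S^{g_i}|\leqslant d$ for all $i$, and no nontrivial subgroup of
$S$ is normalized by all the $g_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
An automorphism of prime order greater than $d$ that fixes a vertex also
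fixes its neighbours, and hence fixes every vertex. This proves (1).

Let $\Gamma(v)=\{w_1,\ldots,w_m\}$, and choose $h_i\in X$ with
$v^{h_i}=w_i$. Then $S^{h_i}$ is a Sylow subgroup of $Y_{w_i}$, so
$S_{w_i}\leqslant S^{h_iy_i}$ for some $y_i\in Y_{w_i}$. Put
$g_i=h_iy_i$. Then $v^{g_i}=w_i$, and
$|S:S\cap S^{g_i}|\leqslant|S:S_{w_i}|\leqslant d$. Let
$G=\langle g_1,\ldots,g_m\rangle$. The orbit $v^G$ contains $\Gamma(v)$,
and therefore contains the neighbours of each of its vertices. Thus $G$
is vertex-transitive, and a subgroup of $X_v$ normalized by $G$ is
trivial.
\end{proof}

For $N\normal X$, the \emph{normal quotient} $\Gamma_N$ has the
$N$-orbits as vertices. Two distinct orbits are adjacent if an edge of
$\Gamma$ joins them.

\begin{lemma}\label{lem:quotient}
Let $(\Gamma,X)$ be a pair, let $N\normal X$, and let $K$ be the kernel
of $X$ on the set of $N$-orbits. Then $(\Gamma_N,X/K)$ is a pair whose
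vertex stabilizers are isomorphic to $X_v/K_v$. The valency of $\Gamma_N$
is at most that of $\Gamma$, and is smaller if $K_v\ne1$.
\end{lemma}
\begin{proof}
Clearly $\Gamma_N$ is connected and $X/K$ is transitive on its vertices.
The stabilizer of $v^N$ in $X$ is $KX_v$, and $KX_v/K\cong X_v/K_v$. For
any vertex $u$, the neighbours of $u^N$ are the other $N$-orbits that
meet $\Gamma(u)$, so the valency does not increase. If $K_v\ne1$, then by
connectedness $K_v$ fixes some vertex $u$ and moves one of its
neighbours. As $K$ and $N$ have the same orbits, two neighbours of $u$
lie in one $N$-orbit, and the valency decreases.
\end{proof}

We shall use the fact that the centralizer of a transitive permutation
group is semiregular \cite[Theorem~4.2A]{DM}. The first case in the next
proof is a variant of \cite[Theorem~10]{PSV}.

\begin{lemma}\label{lem:minimal}
Let $(\Gamma,X)$ be a pair with $X\ne1$. Among the minimal normal
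subgroups of $X$, choose $N$ with orbits of least size, and let $K$ be
the kernel of $X$ on the set of $N$-orbits. Then one of the following
holds:
\begin{enumerate}[\rm (a)]
\item $\exp(K_v)$ divides $d!\,(d!)!$;
\item $N$ is nonabelian, $N$ is faithful on each of its orbits, and
$C_K(N)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $K=NK_u$ for every vertex $u$.

\emph{Case 1.} Suppose that $N$ is semiregular. The arcs that start in a
given $N$-orbit form at most $d$ orbits under $N$, and $K$ permutes these
orbits. Let $y\in K_v$ and $z=y^{d!}$. Then $z$ fixes every $N$-orbit on
arcs. If $z$ fixes $u$ and $w\in\Gamma(u)$, then $(u,w)^z=(u,w)^t$ for
some $t\in N_u=1$, so $z$ fixes $w$. Hence $z=1$, and (a) holds.

\emph{Case 2.} Suppose that $N$ is not faithful on its orbits. For an
orbit $B$, let $N_{(B)}$ be the kernel of $N$ on $B$. These kernels are
nontrivial normal subgroups of $K$, they are conjugate in $X$, and their
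intersection is trivial. Since $\Gamma_N$ is connected, there are
adjacent orbits $B$ and $B'$ with $N_{(B)}\not\leqslant N_{(B')}$.

The group $N$ is generated by the $X$-conjugates of any minimal normal
subgroup of $K$ that it contains. Hence $N_{(B)}$ is a product of minimal
normal subgroups of $K$. One of them, say $L$, moves a vertex of $B'$.
This vertex has a neighbour $u\in B$. So $L$ fixes $u$ and acts
nontrivially on $\Gamma(u)$. The kernel of this action is normalized by
$K_u$. It is also normalized by $N$, because $N$ is a direct product of
simple groups and so $N=LC_N(L)$. Thus the kernel is normal in $K$, and
is trivial by the minimality of $L$. It follows that $L$ embeds in
${\rm S}_d$, and that $\exp(N)=\exp(L)$ divides $d!$.

Let $y\in K$ and $z=y^{(d!)!}$. The $X$-conjugates of $L$ are normal in
$K$ and have order at most $d!$, so $z$ centralizes them all. Hence $z$
centralizes $N$. For any vertex $w$ we have $w^z=w^t$ for some $t\in N$,
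and then $w^{z^j}=w^{t^j}$ for all $j$. Therefore $z^{d!}=1$, and (a)
holds.

\emph{Case 3.} Suppose that $N$ is faithful on its orbits and is not
semiregular. A transitive abelian permutation group is regular, so $N$ is
nonabelian. If $C_K(N)\ne1$, then $C_K(N)$ contains a minimal normal
subgroup $N_1$ of $X$. The orbits of $N_1$ lie in those of $N$, and so
coincide with them by the choice of $N$. Then $N$ centralizes a
transitive group on each of its orbits and is semiregular, a
contradiction. Thus (b) holds.
\end{proof}

\vskip 20pt

\section{Several lemmas on Sylow subgroups}\label{sec:sylow}

We begin with abelian groups.

\begin{lemma}\label{lem:abelian}
Let $p$ be a prime, let $M$ be an abelian $p$-subgroup of a group $X$,
and let $g_1,\ldots,g_m\in X$. Suppose that no nontrivial subgroup of $M$
is normalized by all the $g_i$. Then
\[
\exp(M)\leqslant\prod_{i=1}^m|M:M\cap M^{g_i}|^2.
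\]
\end{lemma}
\begin{proof}
For an abelian $p$-group $A$ and $j\geqslant0$, put
\[
W_j(A)=\{x^{p^j}\mid x\in A,\ x^{p^{j+1}}=1\}.
\]
This is a subgroup isomorphic to $\Omega_{j+1}(A)/\Omega_j(A)$, where
$\Omega_j(A)=\{x\in A\mid x^{p^j}=1\}$. Hence $\prod_j|W_j(A)|=|A|$, and
$W_j(A)\ne1$ exactly when $p^j<\exp(A)$. If $B\leqslant A$, then
$W_j(B)\leqslant W_j(A)$ for all $j$. By the product formula, at most
$\log_p|A:B|$ of these inclusions are strict.

Put $B_i=M\cap M^{g_i}$, a subgroup with the same index in $M$ and in
$M^{g_i}$. For all but at most $2\log_p|M:B_i|$ values of $j$, we have
\[
W_j(M)=W_j(B_i)=W_j(M^{g_i})=W_j(M)^{g_i}.
\]
By hypothesis, each $j$ with $p^j<\exp(M)$ is an exception for some $i$.
Therefore $\log_p\exp(M)\leqslant2\sum_i\log_p|M:B_i|$.
\end{proof}

Let $X$ be a group, let $U,V\leqslant X$, and let
$0\leqslant\alpha\leqslant1$. We say that $(H,C)$ is \emph{admissible}
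for $(U,V)$ if $H\leqslant U$, $C\leqslant V$ and $[H,C]=1$. Its
\emph{weight} is $\alpha\log|H|+\log|C|$. Let $f_{U,V}(\alpha)$ be the
largest weight that occurs, and call $(H,C)$ \emph{optimal} if it has
this weight. We call $\alpha$ \emph{generic} if an equality
\[
\alpha\log a+\log b=\alpha\log a'+\log b'
\]
with positive integers $a,b,a',b'\leqslant|X|$ forces $a=a'$. All but
finitely many $\alpha$ are generic.

\begin{lemma}\label{lem:monotone}
Let $\alpha$ be generic, and let $U'\leqslant U$ and $V\leqslant V'$ be
subgroups of $X$. If $(H,C)$ is optimal for $(U,V)$ and $(H',C')$ is
optimal for $(U',V')$, then $H'\leqslant H$.
\end{lemma}
\begin{proof}
Note that $(\langle H,H'\rangle,C\cap C')$ is admissible for $(U,V)$, and
that $(H\cap H',\langle C,C'\rangle)$ is admissible for $(U',V')$. We
have $|\langle H,H'\rangle||H\cap H'|\geqslant|H||H'|$, and likewise for
$C$ and $C'$. So the sum of their weights is at least
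$f_{U,V}(\alpha)+f_{U',V'}(\alpha)$, and both are optimal. Since $\alpha$
is generic, $|\langle H,H'\rangle|=|H|$.
\end{proof}

Taking $(U',V')=(U,V)$, we see that for generic $\alpha$ the first member
of an optimal $(H,C)$ is unique. We denote it by $H_\alpha(U,V)$, and
write $H_\alpha(U)=H_\alpha(U,U)$. Uniqueness gives
$H_\alpha(U^g)=H_\alpha(U)^g$ for $g\in X$; in particular,
$H_\alpha(U)\normal U$. The function $f_{U,V}$ is a maximum of finitely
many linear functions. It is therefore continuous and piecewise linear,
and at generic points
\begin{equation}\label{eq:derivative}
f'_{U,V}(\alpha)=\log|H_\alpha(U,V)|.
\end{equation}
In the integrals below, the non-generic points are ignored.

\begin{lemma}\label{lem:average}
Let $S\leqslant X$ and $g\in X$, and suppose that
$|S:S\cap S^g|\leqslant d$. Then
\[
\int_0^1\log|H_\alpha(S):H_\alpha(S)\cap H_\alpha(S)^g|\,{\rm d}\alpha
\leqslant2\log d.
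\]
\end{lemma}
\begin{proof}
Put $B=S\cap S^g$, $I_\alpha=H_\alpha(B,S)$ and
$J_\alpha=H_\alpha(B,S^g)$. By Lemma~\ref{lem:monotone},
\[
I_\alpha\leqslant H_\alpha(S)\cap H_\alpha(B),\qquad
J_\alpha\leqslant H_\alpha(S^g)\cap H_\alpha(B).
\]
Hence $H_\alpha(S)\cap H_\alpha(S)^g$ contains $I_\alpha\cap J_\alpha$,
and
\begin{equation}\label{eq:split}
|H_\alpha(S):H_\alpha(S)\cap H_\alpha(S)^g|
\leqslant|H_\alpha(S):I_\alpha|\,|H_\alpha(B):J_\alpha|.
\end{equation}

If $(H,C)$ is admissible for $(S,S)$, then $(H\cap B,C)$ is admissible
for $(B,S)$, and $|H:H\cap B|\leqslant d$. Thus the function
$f_{S,S}-f_{B,S}$ takes its values in $[0,\log d]$. By
\eqref{eq:derivative}, its derivative is $\log|H_\alpha(S):I_\alpha|$.
Similarly, replacing $C$ by $C\cap B$ shows that $f_{B,B}-f_{B,S^g}$
takes its values in $[-\log d,0]$. Its derivative is
$\log|H_\alpha(B):J_\alpha|$. Each of these two derivatives therefore has
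integral at most $\log d$ over $[0,1]$, and the lemma follows from
\eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Choose $g_1,\ldots,g_m$ as in Lemma~\ref{lem:sylow}(2). By
Lemma~\ref{lem:average}, the nonnegative step function
\[
\alpha\longmapsto\sum_{i=1}^m
\log|H_\alpha(S):H_\alpha(S)\cap H_\alpha(S)^{g_i}|
\]
has integral at most $2d\log d$ over $[0,1]$. Hence its value is at most
$4d\log d$ at some generic $\alpha$ with $1/2<\alpha<1$. Fix this
$\alpha$, and put $M=H_\alpha(S)$ and $C=C_S(M)$. Then $M\normal S$,
and $(M,C)$ is optimal for $(S,S)$.

Now $(M\cap C,MC)$ is also admissible, and its weight exceeds that of
$(M,C)$ by $(1-\alpha)\log|M:M\cap C|$. Thus $M\leqslant C$, that is, $M$
is abelian. Lemma~\ref{lem:abelian} gives
$\exp(M)\leqslant(d^{4d})^2=d^{8d}$.

Finally, let $A\leqslant S$. Since $(MA,C\cap C_S(A))$ is admissible,
\[
\alpha\log|A:A\cap M|=\alpha\log|MA:M|
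\leqslant\log|C:C\cap C_S(A)|\leqslant\log|S:C_S(A)|.
\]
As $\alpha>1/2$, the required inequality follows.
\end{proof}

A linear group of small degree can have diagonal elements of very large
order. The next lemma shows that this does not happen in a vertex
stabilizer.

\begin{lemma}\label{lem:linear}
Let $(\Gamma,X)$ be a pair and $Y\normal X$. If $Y_v$ has a faithful
linear representation of degree $D$ over some field, then
$\log\exp(Y_v)\leqslant c_1(\log2D)^2$.
\end{lemma}
\begin{proof}
We may suppose that the field $F$ is algebraically closed. By
Lemma~\ref{lem:sylow}(1), it suffices to prove a bound of the stated form
for a Sylow $p$-subgroup $S$ of $Y_v$, where $p\in\pi$. If $F$ has
characteristic $p$, then $S$ is unipotent and $\exp(S)<pD$.

Suppose that the characteristic is not $p$. Then the representation of
the $p$-group $S$ is monomial, so $F^D$ is a direct sum of $D$ lines
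permuted by $S$. Let $A$ be the kernel of this permutation action. Then
$A$ is abelian, and $S/A$ is a $p$-subgroup of ${\rm S}_D$, so
$\exp(S/A)\leqslant D$. For $j\geqslant0$, put
\[
A_j=\{a^{p^j}\mid a\in A\},\qquad s_j=\log_p|A_j|,\qquad
r_j=s_j-s_{j+1}.
\]
Then $A_j\normal S$, and $r_j$ is the rank of $A_j$.

The characters of $A_j$ on the $D$ lines separate its elements, and so
generate its character group. This group has rank $r_j$. Hence
$r_j\leqslant D$, and by Burnside's basis theorem the characters on some
$r_j$ of the lines already generate it. An element of $S$ that fixes each
of these $r_j$ lines fixes the corresponding characters, and therefore
centralizes $A_j$. Thus $|S:C_S(A_j)|\leqslant D^{r_j}$.

Let $M$ be as in Theorem~\ref{thm:local}. The group $A_j\cap M$ has rank
at most $r_j$ and exponent at most $d^{8d}$, so
\[
|A_j|\leqslant|A_j\cap M|\,|S:C_S(A_j)|^2\leqslant(d^{8d}D^2)^{r_j}.
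\]
Put $t=\log_p(d^{8d}D^2)$, and note that $t\geqslant1$. We have shown
that $s_j\leqslant tr_j$ for all $j$. Consequently $s_0\leqslant tD$ and
$s_{j+1}\leqslant(1-1/t)s_j$. If $A_j\ne1$, then
$1\leqslant s_j\leqslant tDe^{-j/t}$, and so $j\leqslant t\log(tD)$. It
follows that
\[
\log\exp(S)\leqslant\log(pD)+\log(d^{8d}D^2)\log(tD),
\]
which is a bound of the required form.
\end{proof}

\vskip 20pt

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first show that in case (b) of Lemma~\ref{lem:minimal} the group $K$
is linear of small degree. Since $\log n>1$ for $n\geqslant3$, constant
factors can be absorbed into powers of $\log n$.

\begin{lemma}\label{lem:degree}
Let $\Gamma$, $X$, $N$ and $K$ be as in Lemma~\ref{lem:minimal}, and
suppose that {\rm(b)} holds. If $\Gamma$ has at most $n$ vertices, where
$n\geqslant3$, then $K$ has a faithful linear representation of degree at
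most $(\log n)^{c_2}$ over some field.
\end{lemma}
\begin{proof}
Write $N=T_1\times\cdots\times T_k$, where each $T_i$ is isomorphic to
the nonabelian simple group $T$. Put $B=v^N$. Then $N$ is faithful and
transitive on $B$, and $|B|\leqslant n$.

\smallskip
\noindent\textbf{Claim 1.} \emph{We have $k\leqslant2\log_2n$.}

Let $I$ be the set of indices $i$ with
$T_i\leqslant N_vT_1\cdots T_{i-1}$, and let $J$ be the set of remaining
indices. The chain $N_v\leqslant N_vT_1\leqslant\cdots\leqslant N$ has
$|J|$ strict inclusions, so $|B|\geqslant2^{|J|}$. By induction along the
chain, $N=N_v\prod_{j\in J}T_j$. Thus $\prod_{j\in J}T_j$ is transitive
on $B$. It is centralized by $\prod_{i\in I}T_i$, which is therefore
semiregular on $B$. Hence $|B|\geqslant2^{|I|}$ as well, and so
$n\geqslant2^{k/2}$.

\smallskip
\noindent\textbf{Claim 2.} \emph{The group $T$ has a faithful linear
representation of some degree $D_0$ such that
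$D_0|\Out(T)|\leqslant(\log n)^{c_3}$.}

Since $T_1$ moves a vertex of $B$, Lemma~\ref{lem:sylow}(1) shows that
$T$ has a proper $\pi$-subgroup $R$ of index at most $n$. We use the
classification of finite simple groups. There is nothing to prove for the
sporadic groups and the Tits group.

Let $T={\rm A}_m$, and let $a$ be the product of the primes in $\pi$. The
$p$-part of $m!$ is at most $p^m$, so $|R|\leqslant a^m$. Then
$2n\geqslant m!/a^m\geqslant(m/ea)^m$, whence $m\leqslant c_4\log n$. We
take $D_0=m$, and note that $|\Out(T)|\leqslant4$.

Let $T$ be of Lie type over a field of order $q=\ell^f$, with $\ell$
prime, and let $r$ be the rank of the corresponding simple algebraic
group. By the bounds of Landazuri and Seitz \cite{LS}, there is an
absolute constant $\varepsilon>0$ such that every nontrivial complex
irreducible character of $T$ has degree at least $q^{\varepsilon r}$. The
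permutation character on the cosets of $R$ has such a constituent. Hence
$n\geqslant q^{\varepsilon r}$, and $rf\leqslant c_5\log n$. The group
$T$ acts faithfully on the Lie algebra of the adjoint algebraic group,
which has dimension $O(r^2)$. Also $|\Out(T)|=O(rf)$; see
\cite[Section~5.1]{KL}. The claim follows.

\smallskip
Induce the representation of Claim 2 to $\Aut(T)$. The kernel of the
induced representation meets $T$ trivially, and so is trivial. Therefore
$\Aut(N)=\Aut(T)\wr{\rm S}_k$ has a faithful representation of degree
$kD_0|\Out(T)|$. As $C_K(N)=1$, the group $K$ embeds in $\Aut(N)$, and
the two claims complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with (3). Let $S$ be a Sylow subgroup of $X_v$. Applying
Theorem~\ref{thm:local} with $Y=X$ and $A=Z(S)$, we obtain
$Z(S)\leqslant M$. Hence $h=\exp(Z(S))$ is at most $d^{8d}$. Every factor
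of the upper central series $(Z_i)$ of $S$ has exponent dividing $h$.
Indeed, suppose that this holds for $Z_i/Z_{i-1}$. If $x\in Z_{i+1}$ and
$y\in S$, then $[x^h,y]\equiv[x,y]^h\equiv1$ modulo $Z_{i-1}$, so
$x^h\in Z_i$. Thus $\exp(S)\leqslant d^{8ds}$. Since $X_v$ is a
$\pi$-group, $\exp(X_v)\leqslant d^{8d^2s}$.

For (1) and (2), we define a sequence of pairs $(\Gamma_i,X_i)$, starting
from $(\Gamma_0,X_0)=(\Gamma,X)$. If $\Gamma_i$ has more than one vertex,
choose $N_i$ and $K_i$ in $X_i$ as in Lemma~\ref{lem:minimal}, and put
\[
\Gamma_{i+1}=(\Gamma_i)_{N_i},\qquad X_{i+1}=X_i/K_i.
\]
The number of vertices decreases at each step, so the sequence ends with
a single vertex and the trivial group. Let $e_i$ be the exponent of a
vertex stabilizer in $K_i$. By Lemma~\ref{lem:quotient}, $\exp(X_v)$
divides $\prod_ie_i$. By the same lemma, the valency never increases, and
it decreases whenever $e_i\ne1$. Hence at most $d$ of the $e_i$ differ
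from $1$.

If $X$ is solvable, then every $N_i$ is abelian, and case (a) of
Lemma~\ref{lem:minimal} holds at every step. Thus
$\exp(X_v)\leqslant(d!\,(d!)!)^d$, which proves (2).

In general, either $e_i\leqslant d!\,(d!)!$, or case (b) holds for
$(\Gamma_i,X_i)$. In the latter case, Lemma~\ref{lem:degree} gives a
faithful representation of $K_i$ of degree at most $(\log n)^{c_2}$, and
Lemma~\ref{lem:linear} applies to the normal subgroup $K_i$ of $X_i$. In
both cases $\log e_i\leqslant c_6(\log\log n)^2$. Therefore
$\log\exp(X_v)\leqslant dc_6(\log\log n)^2$, which proves (1).
\end{proof}

\vskip 20pt

\section{Consequences}\label{sec:consequences}

Poto\v{c}nik, Toledo and Verret \cite{PTV} showed that an automorphism
$g$ of a connected cubic vertex-transitive graph has no cycle shorter
than $o(g)/6$. Theorem~\ref{thm:main} gives a statement of this kind in
every valency.

\begin{corollary}\label{cor:cycles}
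Under the hypotheses of Theorem~\ref{thm:main}, let $g\in X$. Then every
cycle of $g$ on the vertices has length at least
$o(g)/(\log n)^{c\log\log n}$. If $X$ is solvable, then every cycle has
length at least $o(g)/c$.
\end{corollary}
\begin{proof}
The cycle through $v$ has length $o(g)/|\langle g\rangle\cap X_v|$, and
the order of the cyclic group $\langle g\rangle\cap X_v$ divides
$\exp(X_v)$.
\end{proof}

Transitivity may be replaced by a bound on the number of orbits.

\begin{corollary}\label{cor:orbits}
Let $\Gamma$ be a connected graph with $n\geqslant3$ vertices and maximum
valency at most $d$. Suppose that $X\leqslant\Aut(\Gamma)$ has at most
$t$ orbits on the vertices. Then the three conclusions of
Theorem~\ref{thm:main} hold for every vertex $v$, with a constant $c$
that depends only on $d$ and $t$.
\end{corollary}
\begin{proof}
Put $U=v^X$. Since $\Gamma$ is connected, every vertex is within distance
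$t-1$ of $U$. Let $\Sigma$ be the graph on $U$ in which two distinct
vertices are adjacent if their distance in $\Gamma$ is at most $2t-1$.
Replacing each vertex of a path in $\Gamma$ by a nearest vertex of $U$,
we see that $\Sigma$ is connected. Its valency is at most $d^{2t}$, and
$X$ induces a vertex-transitive group on it.

Let $L$ be the kernel of $X$ on $U$. Each $L$-orbit lies in a sphere of
radius at most $t-1$ about a vertex of $U$, so $\exp(L)$ divides
$(d^t)!$. If $|U|\leqslant2$, then $X_v=L$. Otherwise we apply
Theorem~\ref{thm:main} to $\Sigma$ and $X/L$, noting that the hypotheses
of (2) and (3) pass to quotients.
\end{proof}

The automorphism group of a bi-Cayley graph, or of a connected
edge-transitive graph, has at most two orbits on the vertices. Thus
Corollary~\ref{cor:orbits} applies with $t=2$ to all connected bi-Cayley
graphs and semisymmetric graphs of bounded valency.

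Finally, Theorem~\ref{thm:local} controls individual elements with no
hypothesis on the group.

\begin{corollary}\label{cor:class}
Let $(\Gamma,X)$ be a pair, and let $S$ be a Sylow subgroup of $X_v$.
Then $o(x)\leqslant d^{8d}|S:C_S(x)|^2$ for every $x\in S$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:local} with $Y=X$ and $A=\langle x\rangle$.
\end{proof}

\vskip 20pt

\section{Examples}\label{sec:examples}

The first example shows that a constant answering Spiga's question must
grow at least exponentially with the valency.

\begin{example}\label{ex:wreath}
Let $\Gamma$ have vertex set $\mathbb Z_{k+2}\times\{1,\ldots,k\}$, with
$(i,a)$ adjacent to $(j,b)$ whenever $i-j=\pm1$. This graph is connected
and vertex-transitive, of valency $d=2k$. Any permutation that preserves
each fibre $\{i\}\times\{1,\ldots,k\}$ is an automorphism. Choose one
that induces an $i$-cycle on fibre $i$ for $1\leqslant i\leqslant k$, and
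fixes all other vertices. It has a fixed vertex, and by the prime number
theorem its order is
${\rm lcm}(1,\ldots,k)=e^{(1/2+o(1))d}$.
\end{example}

The dependence on $t$ in Corollary~\ref{cor:orbits} cannot be removed,
even for solvable groups.

\begin{example}\label{ex:tree}
The complete rooted binary tree of height $h$ has $n=2^{h+1}-1$ vertices
and maximum valency at most $3$. Its automorphism group is a $2$-group
that fixes the root and contains a cycle of length $2^h$ on the leaves.
So the stabilizer of the root has exponent greater than $n/2$.
\end{example}

The last example indicates what our argument does not reach.

\begin{example}\label{ex:flags}
Let $\Gamma$ be the graph whose vertices are the complete flags of
$\mathbb F_2^{\,m+1}$, two flags being adjacent if they differ in exactly
one subspace. It is connected of valency $2m$, and
$X={\rm SL}_{m+1}(2)$ is vertex-transitive. The stabilizer $X_v$ is the
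unitriangular group. Its centre has order $2$, but it contains a Jordan
block of size $m+1$, whose order is at least $m+1$.
\end{example}

Here the exponent is large because of a long Jordan block, and
Theorem~\ref{thm:local} does not limit the length of such a block. In
Lemma~\ref{lem:linear} we bound it only by the degree $D$, and this is
one source of the dependence on $n$ in Theorem~\ref{thm:main}(1). In
Example~\ref{ex:flags} the valency grows with the size of the block. We
have not been able to prove that it always must.

\begin{thebibliography}{99}

\bibitem{BS} M.~Barbieri and P.~Spiga, On the number of generators of
groups acting arc-transitively on graphs, arXiv:2405.13603.

\bibitem{CD} A.~Chermak and A.~Delgado, A measuring argument for finite
groups, \emph{Proc. Amer. Math. Soc.} 107 (1989), 907--914.

\bibitem{DM} J.~D.~Dixon and B.~Mortimer, \emph{Permutation Groups},
Springer, New York, 1996.

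\bibitem{Djokovic} D.~\v{Z}.~Djokovi\'c, A class of finite
group-amalgams, \emph{Proc. Amer. Math. Soc.} 80 (1980), 22--26.

\bibitem{KL} P.~Kleidman and M.~Liebeck, \emph{The Subgroup Structure of
the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{LS} V.~Landazuri and G.~M.~Seitz, On the minimal degrees of
projective representations of the finite Chevalley groups,
\emph{J. Algebra} 32 (1974), 418--443.

\bibitem{LW} Z.~P.~Lu and H.~Z.~Wang, Normal edge-transitive bi-Cayley
graphs of prime valency over nonabelian simple groups, arXiv preprint,
November 2026.

\bibitem{PTV} P.~Poto\v{c}nik, M.~Toledo and G.~Verret, On orders of
automorphisms of vertex-transitive graphs, \emph{J. Combin. Theory
Ser.~B} 166 (2024), 123--153; arXiv:2106.06750.

\bibitem{PPSS} C.~E.~Praeger, L.~Pyber, P.~Spiga and E.~Szab\'o, Graphs
with automorphism groups admitting composition factors of bounded rank,
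\emph{Proc. Amer. Math. Soc.} 140 (2012), 2307--2318.

\bibitem{PSV} C.~E.~Praeger, P.~Spiga and G.~Verret, Bounding the size of
a vertex-stabiliser in a finite vertex-transitive graph, \emph{J. Combin.
Theory Ser.~B} 102 (2012), 797--819; arXiv:1102.1543.

\bibitem{Topkis} D.~M.~Topkis, Minimizing a submodular function on a
lattice, \emph{Oper. Res.} 26 (1978), 305--321.

\bibitem{Trofimov} V.~I.~Trofimov, Vertex stabilizers of locally
projective groups of automorphisms of graphs: a summary, in:
\emph{Groups, Combinatorics and Geometry (Durham, 2001)}, World
Scientific, 2003, 313--326.

\bibitem{Tutte} W.~T.~Tutte, A family of cubical graphs, \emph{Proc.
Cambridge Philos. Soc.} 43 (1947), 459--474.

\bibitem{Weiss} R.~Weiss, An application of $p$-factorization methods to
symmetric graphs, \emph{Math. Proc. Cambridge Philos. Soc.} 85 (1979),
43--48.

\end{thebibliography}

\end{document}
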